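# Grassmannians in moduli spaces of stable bundles: a proof by one dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brivio, Fallucca and Favale showed that certain moduli spaces of slope-stable bundles contain subvarieties birational to Grassmannians. Their proof has two unrelated cases, resting on a theorem of Brivio and a theorem of Mistretta. We replace both by a single dimension count, which needs only Riemann–Roch, Clifford's theorem and projection from a point. No earlier stability theorem is used, and one of the original hypotheses turns out to be unnecessary.

## 1. Introduction

We work over $\mathbb C$. If a subspace $V\subset H^0(L)$ generates a line bundle $L$, define the bundle $E_V$ by
$$0\to L^{-1}\to V^*\otimes\mathcal O\to E_V\to 0. \tag{1}$$
Its dual is the kernel of the evaluation map $V\otimes\mathcal O\to L$, so $H^0(E_V^*)=0$.

**Theorem 1.** *Let $X$ be a smooth projective variety of dimension $n\ge2$, with an ample line bundle $H$. Let $C\subset X$ be a smooth irreducible curve of genus $g\geq 2$ which is a complete intersection of divisors in $|H|$. Let $L$ be a big, nef, globally generated line bundle such that $H^0(X,L)\to H^0(C,L|_C)$ is surjective. Put $d=\deg L|_C$, and let $r\ge\max(2,\dim\varphi_L(X))$. Assume that either*

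- (a) $d=rg+1$, *or*
- (b) $r+g+1\le d\le 2r$, *and $C$ is not hyperelliptic if $d=2r$.*

*Then there is a nonempty open set $U\subset \mathrm{Gr}(r+1,H^0(L))$ such that every $W\in U$ generates $L$ and has $E_W$ $\mu_H$-stable. For every such $U$, the map $W\mapsto[E_W]$ is an injective morphism*
$$U\to \mathcal M^s_H(r,L,\underline c),\qquad \underline c=(c_1(L),\dots,c_1(L)^n),$$
*to the moduli space of $\mu_H$-stable bundles of rank $r$, determinant $L$ and Chern classes $\underline c$. In particular, this space is nonempty and contains a subvariety birational to $\mathrm{Gr}(r+1,H^0(L))$.*

With the extra hypothesis $d\le r+2g$ in (b), this is the main theorem of Brivio, Fallucca and Favale [BFF, Theorem 2.14]. The difficulty lies in the following statement, in which neither the curve nor the line bundle is assumed general.

**Theorem 2.** *Let $L$ be a line bundle of degree $d\ge 2g+1$ on a smooth projective curve $C$ of genus $g\ge2$, and let $2\le r\le d-g$. Assume that either*

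- (a) $d=rg+1$, *or*
- (b) $d\le 2r$, *and $C$ is not hyperelliptic if $d=2r$.*

*Then $E_V$ is stable for a general subspace $V\subset H^0(L)$ of dimension $r+1$.*

### Previous work

The only proof of the theorem of [BFF] that I know is the original one.

- In case (a), it quotes Brivio [Br] for the surjectivity of $V\otimes H^0(K_C)\to H^0(K_C\otimes L)$ for general $V$. It then analyses the sections of a destabilizing subbundle.
- In case (b), it quotes Mistretta [Mi, Theorem 1.3], which is Theorem 2(b) for $r+g+1\le d\le r+2g$. Mistretta first shows that a stable destabilizing subbundle of maximal slope comes from a linear subseries. This step uses a lemma of Butler [Bu], which rests on the Paranjape–Ramanan stability theorem [PR]. He then counts such subseries.
- For injectivity, it studies the determinant map $\bigwedge^rH^0(E)\to H^0(\det E)$.

Mistretta and Stoppino [MS, Theorem 1.1] extended the reduction to subseries to the whole range (b). The complete case $r=d-g$ is due to Ein and Lazarsfeld [EL]. The results of [BBN] and [FL] concern general linear series on general or Petri curves, so they do not apply to a prescribed pair $(C,L)$.

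### What is new

We count all destabilizing quotients at once, without classifying them. One inequality, $(\ast)$ below, says that such a quotient imposes more conditions on $V$ than it has parameters. Clifford's theorem then verifies $(\ast)$ in both cases.

This removes the results of Brivio, Mistretta, Butler and Paranjape–Ramanan from the proof, together with the hypothesis $d\le r+2g$. The determinant map is not needed either. Section 5, which is not part of the proof, shows that the same inequality gives stability in every rank when $C$ is not hyperelliptic and $d\ge4g$.

Restricting to $C$ and using Kawamata–Viehweg vanishing are ideas of [BFF]. Parameter counts are a standard method in this subject; see [Mi] and [BBN, §4]. The projection sequence (4) is a familiar device of Green and Lazarsfeld; see [La] and [EL].

## 2. Textbook facts

Let $C$ be a smooth projective curve of genus $g\ge2$ with canonical bundle $K$. We use Riemann–Roch, Serre duality and the following four facts.

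**(F1) Clifford's theorem** [ACGH, III.1]. If $F$ is a line bundle of degree $k>0$ with $h^1(F)>0$, then $h^0(F)\le k/2+1$. Equality forces $F=K$ or $C$ hyperelliptic. Consequently every line bundle $F$ of degree $k>0$ satisfies
$$h^1(F)\le\max(0,\,g-k/2),\qquad h^1(F)\le g-1,\qquad h^0(F)\le k.$$

**(F2) Projective curves** [ACGH, Chapter III]. An irreducible nondegenerate curve in $\mathbb P^s$ has degree at least $s$, and is rational if equality holds. If $s\ge3$, projection from a general point of the curve is birational onto its image (the trisecant lemma).

**(F3) General sections.** Let $F$ be a bundle of rank $k$ on $C$, generated by a space of sections. Then $k-1$ general members of that space are everywhere independent, and $k+1$ general members generate $F$. This holds because $k\times(k\pm1)$ matrices drop rank only in codimension two. We obtain exact sequences
$$0\to\mathcal O^{k-1}\to F\to\det F\to0, \tag{2}$$
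$$0\to(\det F)^{-1}\to\mathcal O^{k+1}\to F\to0. \tag{3}$$

**(F4) Quot schemes** [HL, §2.2]. The quotients of a fixed bundle with given rank and degree form a projective scheme. Its dimension at a quotient $Q$ with kernel $R$ is at most $\dim\operatorname{Hom}(R,Q)$.

## 3. Proof of Theorem 2

**Lemma 3.** *Let $T\subset H^0(A)$ generate a line bundle $A$ on $C$, with $\dim T=s+1\ge2$. Let $f:C\to\mathbb P^s$ be the associated map. Then $h^0(E_T)\le\deg A$. If $s=1$ or $f$ is birational onto its image, then $h^0(E_T)\le h^0(A)$.*

*Proof.* We use induction on $s$. If $s=1$, then $E_T=A$ and (F1) applies.

Let $s\ge2$ and take a general point $p\in C$. The sections in $T$ vanishing at $p$ form a hyperplane $T'$, which generates $A(-D)$ for some divisor $D\ge p$. The surjection $(T/T')\otimes\mathcal O\to A|_D$ has kernel $\mathcal O(-D)$. Applying the snake lemma to the evaluation maps of $T'$ and $T$, and dualizing, gives
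$$0\to\mathcal O(D)\to E_T\to E_{T'}\to0. \tag{4}$$
Hence $h^0(E_T)\le\deg D+\deg A(-D)=\deg A$.

If $f$ is birational, then $D=p$, and by (F2) the second assertion applies to $T'$. Hence $h^0(E_T)\le 1+h^0(A(-p))=h^0(A)$. ∎

### The count

Put $\Sigma=H^0(L)^{\oplus(r+1)}=\operatorname{Hom}(L^{-1},\mathcal O^{r+1})$. The bundle $L$ is nonspecial and globally generated, with $h^0(L)\ge r+1$. So a general $\sigma\in\Sigma$ is a basis of a generating subspace $V$, and $E_V=\operatorname{coker}\sigma$.

Call a quotient bundle $q:\mathcal O^{r+1}\to Q$ of rank $s$ and degree $e$ *bad* if
$$0<s<r,\qquad e/s\le d/r,\qquad H^0(Q^*)=0.$$
If $E_V$ is not stable, then $q\sigma=0$ for some bad $q$. Indeed, a destabilizing quotient $Q$ of $E_V$ has $H^0(Q^*)\subset H^0(E_V^*)=0$.

For a bad quotient, put
$$t=r-s,\qquad A=\det Q,\qquad B=L\otimes A^{-1},\qquad b=\deg B=d-e.$$
The slope condition gives $te\le sb$ and $b\ge td/r>1$.

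*Parameters.* Let $R=\ker q$. Then $R^*$ is globally generated, of rank $t+1$ and determinant $A$. Tensor sequence (2) for $R^*$ with $Q$. By (F4), the dimension of the Quot scheme at $q$ is at most
$$h^0(R^*\otimes Q)\le t\,h^0(Q)+h^0(Q\otimes A).$$

*Conditions.* By (3), a general constant subbundle $\mathcal O^{s+1}\subset\mathcal O^{r+1}$ maps onto $Q$ with kernel $A^{-1}$. Tensoring with $L$ shows that the linear map $\Sigma\to H^0(Q\otimes L)$, $\sigma\mapsto q\sigma$, has rank at least
$$(s+1)h^0(L)-h^0(B).$$

Riemann–Roch gives $(s+1)\chi(L)-\chi(B)-\chi(Q\otimes A)=sb$. So the conditions outnumber the parameters as soon as
$$\boxed{\,t\,h^0(Q)+h^1(B)+h^1(Q\otimes A)<sb.\,} \tag{$\ast$}$$

It suffices to prove $(\ast)$ for every bad quotient. Indeed, since $0\le e\le d$, the bad quotients form open subsets of finitely many Quot schemes. By $(\ast)$, the set of pairs $(q,\sigma)$ with $q$ bad and $q\sigma=0$ has dimension less than $\dim\Sigma$ at each of its points. It therefore cannot dominate $\Sigma$.

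### Verification of $(\ast)$

Dualize sequence (3) for $Q$. Since $H^0(Q^*)=0$, we get $Q\cong E_T$ for a generating subspace $T\subset H^0(A)$ of dimension $s+1$. Thus $e>0$, and Lemma 3 applies to $Q$.

We also have $h^1(A)+h^1(B)\le g-1$. If one term vanishes, this is in (F1). Otherwise (F1) bounds the sum by $2g-d/2<g$. By Riemann–Roch, this means
$$h^0(A)+h^1(B)\le e. \tag{5}$$

**Case (a).** Since $e\le sg+s/r$, the integer $m=sg-e$ is nonnegative, and $b=tg+1+m$. By (F1), $h^1(A^2)\le m$, and $h^1(A)\le m$ if $s\ge2$. Sequence (2) for $Q$ therefore gives
$$h^1(Q\otimes A)\le(s-1)h^1(A)+h^1(A^2)\le sm.$$
The same sequence gives $h^0(Q)<s+h^0(A)$, so $h^0(Q)+h^1(B)<s+e$ by (5). Also $h^0(Q)\le e$ by Lemma 3. Hence the left side of $(\ast)$ is strictly less than
$$(t-1)e+(s+e)+sm\ \le\ tsg+s+sm\ =\ sb.$$

**Case (b).** Here $e\le2s$, and equality implies that $d=2r$ and $C$ is not hyperelliptic. This has two consequences.

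First, the map $f$ defined by $T$ is birational onto its image. Otherwise $e=\deg f\cdot\deg f(C)\ge2s$ by (F2), and equality would make $C$ a double cover of a rational curve. So $h^0(Q)\le h^0(A)$ by Lemma 3.

Second, $h^1(Q\otimes A)=0$ and $h^0(A)<e$. If $A$ is nonspecial, this holds because $Q\otimes A$ is a quotient of $A^{\oplus(r+1)}$ and $h^0(A)=e+1-g$. If $A$ is special, then $h^0(A)\ge s+1\ge e/2+1$, so (F1) forces $e=2s$, $A=K$ and $g\ge3$. Then $h^1(Q\otimes K)=h^0(Q^*)=0$ and $h^0(K)=g<2g-2$.

By these two facts and (5), the left side of $(\ast)$ is at most
$$(t-1)h^0(A)+\bigl(h^0(A)+h^1(B)\bigr)\ \le\ te\ \le\ sb.$$
Suppose that both inequalities are equalities. Then $t=1$, $e=sb$, and (5) is an equality. Hence $b=d/r\in(1,2]$, so $b=2$ and $d=2r$. Now $e=d-2\ge2g-1$, so $A$ is nonspecial, and equality in (5) gives $h^1(B)=g-1$. Thus $B$ has degree $2$ and $h^0(B)=2$. This makes $C$ hyperelliptic with $d=2r$, which was excluded.

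This proves $(\ast)$, and with it Theorem 2. ∎

## 4. Proof of Theorem 1

The next lemma is standard. We include a proof because the given curve $C$ need not avoid the singularities of a subsheaf.

**Lemma 4.** *With $X,H,C$ as in Theorem 1, a vector bundle $E$ on $X$ is $\mu_H$-stable if $E|_C$ is stable.*

*Proof.* A subsheaf $F\subset E$ of rank $k$, with $0<k<\operatorname{rk}E$, gives a nonzero map $\omega:\det F\to\bigwedge^kE$ whose values are decomposable.

Write $C=D_1\cap\dots\cap D_{n-1}$ with $D_j\in|H|$. Since $C$ is smooth, each $X_j=D_1\cap\dots\cap D_j$ is smooth and irreducible in a suitable neighbourhood of $C$. We work in that neighbourhood. For $j=1,\dots,n-1$ in turn, divide $\omega$ by the highest possible power of the equation of $D_j$, and restrict to $X_j$.

The result is a nonzero map $(\det F\otimes H^a)|_C\to\bigwedge^kE|_C$ with $a\ge0$. Its values are still decomposable, since this is a closed condition. It therefore factors through $\det G$ for a subbundle $G\subset E|_C$ of rank $k$. Hence $\mu_H(F)\le\mu(G)<\mu(E|_C)=\mu_H(E)$. ∎

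**Existence of $U$.** In both cases of Theorem 1 we have $d\ge2g+1$ and $r\le d-g$. A general $(r+1)$-tuple of sections of $L$ has no common zero, because $r\ge\dim\varphi_L(X)$. It restricts to a general tuple on $C$, because restriction is surjective. Let $W$ and $V$ be the spans of these two tuples. By (1), $E_W|_C=E_V$. So $E_W$ is $\mu_H$-stable by Theorem 2 and Lemma 4.

**The morphism.** By (1), $E_W$ has rank $r$, determinant $L$ and total Chern class $(1-c_1(L))^{-1}$. Let $\mathcal W$ be the tautological subbundle on $U$. On $U\times X$, the cokernel of the natural map $L^{-1}\to\mathcal W^*$ is a vector bundle restricting to $E_W$ on $\{W\}\times X$. This family defines the morphism $U\to\mathcal M^s_H(r,L,\underline c)$.

**Injectivity.** The Kawamata–Viehweg theorem says that $H^i(X,L^{-1})=0$ for $i<n$ when $L$ is big and nef. Since $n\ge2$, sequence (1) gives $H^0(E_W)=W^*$. Thus (1) is the evaluation sequence of $E_W$.

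An isomorphism $E_W\cong E_{W'}$ therefore extends to an isomorphism of the two sequences (1), and it acts on $L^{-1}$ by a nonzero scalar. Dualizing and taking sections, the inclusions $W\to H^0(L)$ and $W'\to H^0(L)$ have the same image. So $W=W'$.

Finally, in characteristic zero an injective morphism from a variety is birational onto the closure of its image. That closure is the required subvariety. ∎

## 5. A further use of the count

The last section of [Mi] leaves open the stability of $E_V$ in intermediate ranks. The inequality $(\ast)$ settles this in large degree on every non-hyperelliptic curve. For arbitrary such $C$ and $L$, the result appears to be new.

**Proposition 5.** *Theorems 1 and 2 remain true if (a) or (b) is replaced by the following assumption: $C$ is not hyperelliptic, $d\ge4g$ and $r\le d-g$.*

*Proof.* We only need to check $(\ast)$. Put $\delta(F)=\deg F-h^0(F)$. A line bundle $F$ of degree $k\ge2$ satisfies
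$$\delta(F)\ge\min(g-1,\,k/4).$$
Indeed, $\delta(F)=g-1$ if $F$ is nonspecial. Otherwise (F1) gives $\delta(F)\ge k/2-1$, and also $\delta(F)\ge1$ for $k=2,3$.

It follows that $\delta(Q)\ge\min(g-1,e/4)$. If $f$ is birational, use $\delta(Q)\ge\delta(A)$ from Lemma 3. If it is not, then none of its successive projections is birational, so (4) exhibits $Q$ as an iterated extension of line bundles of degree at least $2$. Adding the bounds for these line bundles gives the claim.

Suppose that $A$ is nonspecial, so $h^1(Q\otimes A)=0$. Since $b\geq 2$, we have $h^1(B)=g-1-\delta(B)<g-1$. Since $e+b\ge4g$, we have $h^1(B)\le\max(0,g-b/2)<e/4$. Hence $h^1(B)<\delta(Q)$, and the left side of $(\ast)$ is less than $te\le sb$.

Suppose that $A$ is special. Then $e\le2g-2$, so $h^1(B)=0$ and $t\,h^0(Q)\le 3te/4\le3sb/4$. By (2) and (F1), $h^1(Q\otimes A)\le s(g-e/2)<sb/4$. Adding these bounds gives $(\ast)$. ∎
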